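# A circuit index that provably orders time series from periodic to stochastic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Circulance was recently proposed, on numerical evidence, as a scalar that orders time series from regular to random. We prove that this ordering fails for long series: the fully chaotic logistic map, and hyperchaotic maps of every dimension, eventually score no higher than a periodic signal. We then construct a parameter-free ordinal measure, the circuit index, and prove that it resolves the whole spectrum. For $N$ data points it tends to 1 for periodic motion and to the number of frequencies for quasiperiodic motion. It grows like $N/\ln N$ for rapidly mixing chaos of any finite dimension, and at least like $N$ for noise. It also yields a test against white noise that is valid at every $N$.

## I. Introduction

A first question about any measured signal is whether it is periodic, quasiperiodic, chaotic or stochastic. A single number that answers this question is attractive because it can be compared across recordings and followed in time. To be trusted, its answer should become correct as more data are collected.

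Potratzki et al. [1] proposed circulance for this purpose. It is computed from the degrees of an ordinal pattern transition network (OPTN) [2,3]. Their simulations gave increasing values for the four regimes, although hyperchaos overlapped with noise, and the measure has since been used to search for oscillations in EEG recordings [4].

Existing theory covers parts of the spectrum. Correlation sums [5] underlie tests of independence [6], including rank-based ones [7]. The growth of the number of ordinal patterns defines complexity classes of processes [8], and excursion counts have been used to detect stochasticity [9]. Closest to our proofs are the results that relate long repetitions to entropy [10,11] and the shortest distance between two orbits to dimension or to Diophantine type [12]. We know of no earlier scalar that is proved to order all four regimes from a single series.

Here we show that circulance does not have this property, and we construct a measure that does. The new measure keeps the idea of Ref. [1] that regular motion travels in circuits. It also counts the frequencies of quasiperiodic motion and separates chaos of any finite dimension from colored noise. All results are analytical.

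## II. Methods

### A. From a time series to a network

Let $\xi_0,\dots,\xi_{N-1}$ be a real time series with $N\ge8$.

We first recall circulance [1]. The vertices of the OPTN are the observed ordinal patterns of $(\xi_s,\xi_{s+\tau},\dots,\xi_{s+(d-1)\tau})$. An edge leads from the pattern at $s$ to the pattern at $s+1$, and self-loops are dropped. With $\mathcal K^\pm_\tau$ the sets of out- and in-degrees, circulance is
$$\mathcal Q=\min_\tau|\mathcal K^+_\tau\cap\mathcal K^-_\tau| .$$
Here $d$ is the smallest integer with $d!^2\ge N$, and the minimum runs over $\tau\ge2$ with $(d-1)\tau<N/10$. The value $\mathcal Q=1$ is meant to indicate periodicity.

Our measure uses the ordinal pattern of the entire series, that is, the ranks
$$r_t=|\{s:\xi_s<\xi_t\}| .$$
Equal values receive equal ranks. We compare the windows of length $m$ that start at $s$ and $t$ by Spearman's footrule,
$$\Delta_m(s,t)=\sum_{i=0}^{m-1}|r_{s+i}-r_{t+i}| .$$

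For an integer tolerance $\rho\ge1$ we form a directed network with vertices $0,\dots,N-m$ and forward edges $s\to s+1$. We add a *return edge* $t\to s$ whenever
$$t\ge s+m\qquad\text{and}\qquad\Delta_m(s,t)\le m\rho .$$
This is a recurrence network [13] on ranks, with overlapping windows excluded in the spirit of Ref. [14].

### B. Defining the circuit index

#### 1. Counting circuits

Each return edge closes one circuit. The number $P(m,\rho)$ of return edges is therefore the number of independent circuits of the network. We compare it with
$$p(m,\rho)=2^m\binom{m\rho}{m}\frac{(N-2m)!}{(N-m)!},$$
which bounds the probability of a given return edge for white noise (Lemma 1).

#### 2. Influence of length and scales

No single scale $(m,\rho)$ suits all regimes, so we average over a grid fixed by $N$. A length $m\le N/2$ is *admissible* if $m=i2^j$ with integers $1\le i\le\ln N$ and $j\ge0$. A tolerance is admissible if it is a power of two with $1\le\rho\le N/8$.

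There are $K=O(\ln^3N)$ admissible scales. Every length up to $\ln N$ is admissible. Any other length up to $N/2$ can be rounded down to an admissible one with relative loss at most $2/\ln N$.

#### 3. Circuit index

We define the mean excess of circuits $W$ and the *circuit index* $Z$ as
$$W=\frac1K\sum_{m,\rho}\frac{2P(m,\rho)}{N^2\,p(m,\rho)},\qquad Z=\frac{N\ln N}{2\ln(e+W)} .\tag{1}$$
Many long and precise repetitions make $W$ large and $Z$ small. Both quantities are unchanged by strictly increasing transformations of the amplitude. Averaging such ratios over scales is a standard way to preserve the validity of a test [15,16].

## III. Investigated Systems

Throughout, $c$ and $C$ denote positive constants that may depend on the system but not on $N$.

### A. Regular systems

A series is *periodic* if $\xi_{t+T}=\xi_t$ for some integer $T\ge1$.

A series has *$k$ frequencies* if $\xi_t=f(\theta+t\alpha)$, where $f$ is real-analytic on the torus $\mathbb T^k$ and is not invariant under any nonzero translation. The phase $\theta$ is arbitrary. We require that the rotation by $\alpha$ has dense orbits and that
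$$\|\ell\alpha\|\ge c\,[\ell\ln^2(\ell+1)]^{-1/k}\quad\text{for all }\ell\ge1,\tag{2}$$
where $\|\cdot\|$ is the maximum-norm distance to $\mathbb Z^k$. Almost every $\alpha$ qualifies, by the Borel–Cantelli lemma. The case $k=1$ is a periodic signal sampled at an incommensurate rate, and $k\ge2$ is quasiperiodic motion.

### B. Chaotic and stochastic systems

The remaining series are stationary, with a continuous marginal distribution function $G$. The variables $u_t=G(\xi_t)$ are then uniform on $[0,1]$.

A series is *chaotic* if it is ergodic and its Kolmogorov–Sinai entropy satisfies $0<h<\infty$. The entropy is automatically finite for any observable of a $C^1$ map of a compact manifold, whatever its dimension.

For quantitative statements we call a series *rapidly mixing* if $\mathbb E|u_0-u_\ell|\to1/3$, the value for independent variables, and
$$\Pr(|F-\mathbb EF|\ge x)\le2\exp\Big(-\frac{x^2}{C\sum_tL_t^2}\Big)\tag{3}$$
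for every function $F(u_0,\dots,u_n)$ that is $L_t$-Lipschitz in each $u_t$.

A rapidly mixing series is *uniformly chaotic* if there is a constant $A$ with the following property. For all $m\ge1$ and $0<\varepsilon\le1$, the windows $(u_0,\dots,u_{m-1})$ lie almost surely in a union of at most $(e^m/\varepsilon)^A$ sets of maximum-norm diameter $\varepsilon$.

A rapidly mixing series is *stochastic* if there are $B\ge1$ and $\beta>0$ such that
$$\Pr\Big(\sum_{i<m}|u_i-u_{\ell+i}|\le m\varepsilon\Big)\le(B\varepsilon^\beta)^m\tag{4}$$
for all $\ell\ge m\ge1$ and $\varepsilon>0$. *White noise* means independent, identically distributed values.

### C. Model systems

A *full-branch map* is a piecewise linear map of $[0,1]$ with finitely many branches, at least two, each onto $[0,1]$. The initial condition is uniformly distributed. The logistic map $x\mapsto4x(1-x)$ has the same ranks as the full-branch tent map, through the increasing change of variable $x=\sin^2(\pi u/2)$.

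The *delayed Bernoulli map* is
$$\xi_{t+D}=b\,\xi_t\bmod1,\tag{5}$$
with integers $b\ge2$ and $D\ge1$ and independent uniform initial values. It has dimension $D$, entropy $h=\ln b$, and $D$ positive Lyapunov exponents. It is a solvable analogue of the generalized Hénon map studied in Ref. [1].

Both families are uniformly chaotic, as are mixing Axiom A attractors when $u_t$ is a Hölder function of the state. The stochastic class contains every stationary Gaussian process whose spectral density is bounded above and away from zero, and its strictly increasing transformations. Appendix A verifies these statements.

## IV. Results

### A. Circulance of long chaotic series

**Theorem 1.** *For every full-branch map, for the logistic map $x\mapsto4x(1-x)$, and for every delayed Bernoulli map, almost surely $\mathcal Q\le1$ for all sufficiently large $N$.*

The reason is that a cycle is not the only network whose degrees are all equal. At a suitable delay, one step of an expanding map permutes the entries of a pattern like a riffle shuffle [17], and every shuffle can follow every pattern. Since $N\approx d!^2$, all these transitions are eventually observed. The OPTN is then a regular graph.

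Theorem 1 refers to exact data and long series. It does not contradict the simulations of Ref. [1], but it shows that the ordering found there cannot persist in general as $N$ grows.

### B. The spectrum of the circuit index

**Theorem 2.** *Every series satisfies $1\le Z\le\frac12N\ln N$. Statements (a)–(e) hold for all sufficiently large $N$ or in the limit $N\to\infty$, almost surely when the series is random.*

*(a) A periodic series has $Z=1+O(1/\ln N)$.*

*(b) A series with $k$ frequencies has $Z=k+O(\ln\ln N/\ln N)$. If arbitrary measurement errors of sufficiently small fixed amplitude are added, then $Z=O(\ln N)$.*

*(c) A chaotic series has $Z\to\infty$ and $Z/N\to0$.*

*(d) A uniformly chaotic series has $cN/\ln N\le Z\le CN/\ln N$. For the delayed Bernoulli map,*
$$Z=(1+o(1))\,\frac{hD}{2}\,\frac N{\ln N}.\tag{6}$$

*(e) A stochastic series has $Z\ge cN$.*

*(f) For white noise, $\Pr(W\ge w)\le1/w$ for every $N\ge8$ and $w>1$.*

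Both theorems are proved in Appendix B. Table I summarizes Theorem 2.

| Dynamics | Circuit index |
|---|---|
| periodic | $\to1$ |
| $k$ frequencies | $\to k$ |
| $k$ frequencies with small measurement errors | $O(\ln N)$ |
| uniformly chaotic, any dimension | of order $N/\ln N$ |
| stochastic | at least of order $N$ |
| white noise | of order $N\ln N$, in probability |

*Table I. Asymptotic position of each regime.*

Part (c) needs no assumption on mixing or smoothness. It places every chaotic series asymptotically above every regular one and below every stochastic one. The overlap of hyperchaos and noise reported in Ref. [1] is therefore not an unavoidable consequence of observing a single component.

Equation (6) also resolves differences within chaos. On a family where circulance is eventually at most 1, the circuit index recovers the product of entropy and dimension. This product is known from heuristic estimates of the amount of data needed to see determinism [18].

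Part (f) calibrates the random end of the spectrum without simulation. Rejecting white noise when $W\ge20$ is a test of level 5% for every $N$ and every continuous amplitude distribution.

Finally, Theorem 2 gives a classifier with universal thresholds:

- If $Z<\sqrt N$, report regular motion, with $Z$ rounded to the nearest integer as the number of frequencies.
- If $\sqrt N\le Z<N/\sqrt{\ln N}$, report chaos.
- Otherwise, report noise.

For every periodic, $k$-frequency, uniformly chaotic or stochastic series, this rule is almost surely correct for all large $N$.

## V. Conclusion

Circulance measures how unequal the degrees of a network are, and strong chaos can make them all equal. Counting circuits and weighting them by their improbability avoids this failure. The resulting index provably orders periodic, quasiperiodic, chaotic and stochastic series, at a computational cost that is quadratic in $N$ up to logarithms (Appendix C).

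The result has limits. Apart from the range of $Z$ and the white-noise test, the statements are asymptotic. The approach to $k$ is only logarithmic, and high-dimensional chaos may require very long series. We have not tested the index numerically and make no claim about its power at lengths such as $N=10^4$. Coarsely digitized noise, $1/f$ noise and chaos with measurement noise are not covered. Sharp finite-length bounds for these cases are a natural next step.

## Appendix A: Details of Model Systems

**Full-branch and delayed Bernoulli maps.** The branch labels $\omega_t$ of a full-branch map are independent and identically distributed. For Eq. (5) we have $\xi_t=\sum_{j\ge1}\omega_{t+(j-1)D}\,b^{-j}$ with independent uniform digits $\omega_t$.

In both cases $u_t=\xi_t$ is a function of $\omega_t,\omega_{t+1},\dots$, and its first $n$ symbols determine it within $Cq^n$ for some $q<1$. This gives $\mathbb E|u_0-u_\ell|\to1/3$. It also gives the covering property, because $m+O(1+\ln(1/\varepsilon))$ symbols determine a window within $\varepsilon$.

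Changing $\omega_n$ changes $F$ by at most $C\sum_{t\le n}L_tq^{n-t}$. By Young's inequality the squares of these bounds sum to at most $C\sum_tL_t^2$. McDiarmid's inequality [19] then gives Eq. (3).

**Axiom A attractors.** Chazottes and Gouëzel [20] prove Eq. (3) for Gibbs measures on mixing one- and two-sided subshifts of finite type, for functions that are separately Lipschitz in a symbolic metric. A Hölder function on a mixing Axiom A attractor with its SRB measure lifts to a Lipschitz function for such a metric. Mixing gives the limit $1/3$.

For the covering property, let the map be $L$-Lipschitz with $L\ge1$, and let $u$ be Hölder with exponent $a$. Cover the $n$-dimensional state space by $O(\delta^{-n})$ sets of diameter $\delta=c\,\varepsilon^{1/a}L^{-m}$. Each yields a set of windows of diameter at most $\varepsilon$.

**Gaussian processes.** Normalize the variance to 1. The bounds on the spectral density place the eigenvalues of every finite covariance matrix $\Sigma$ in a fixed interval $[\Lambda_-,\Lambda_+]\subset(0,\infty)$. Since $G$ is 1-Lipschitz, Gaussian concentration gives Eq. (3). The correlations tend to zero by the Riemann–Lebesgue lemma, which gives the limit $1/3$.

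Choose $q>1$ with $q/\Lambda_+>q-1$. Let $g$ be the density of $2m$ coordinates relative to independent standard normal variables, whose law we denote by the subscript 0. Then
$$\mathbb E_0\,g^q=(\det\Sigma)^{-q/2}\det\big(q\Sigma^{-1}-(q-1)I\big)^{-1/2}\le C^m .$$
Under independence, the event in Eq. (4) has probability at most the volume of an $\ell^1$ ball, $(2m\varepsilon)^m/m!\le(2e\varepsilon)^m$. Hölder's inequality gives Eq. (4) with $\beta=1-1/q$.

## Appendix B: Proofs

### 1. Proof of Theorem 1

Ties have probability zero, so we identify a pattern with its vector of ranks $\pi\in S_d$. In each case we exhibit a delay and a regular graph that contains all possible transitions. We then show that all its edges are observed.

*Full-branch maps.* Let the $b$ branches have lengths in $[c_0,c_1]$, with $0<c_0\le c_1<1$. Let $\mathcal S\subset S_d$ consist of the permutations that split into $b$ consecutive, possibly empty runs, where the $j$th run is monotone in the same sense as the $j$th branch.

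One step of the map is applied to all $d$ entries of a pattern. Every transition therefore has the form $\pi\to\sigma\pi$ with $\sigma\in\mathcal S$. The graph of all such transitions with $\sigma\ne\mathrm{id}$ has the same in- and out-degree at every vertex.

Divide $[0,1]$ into equal intervals $J_1,\dots,J_d$. Let $\tau=O(\ln d)$ be the smallest integer with $c_1^{\tau-1}\le1/(4d)$. Each $J_i$ contains cylinders of $\tau-1$ symbols with total length at least $1/(2d)$.

Fix $\pi$ and $\sigma\in\mathcal S$. For each $i$, require the entry that is to have rank $i$ to lie in the branch of the run containing $i$, and require its image to lie in one of these cylinders in $J_{\sigma(i)}$. This forces the transition $\pi\to\sigma\pi$. The $d$ requirements concern disjoint blocks of $\tau$ symbols, so together they have probability at least $(c_0/2d)^d$.

*Delayed Bernoulli maps.* The case $D=1$ is a full-branch map. For $D\ge2$ take $\tau=D$. Consecutive patterns then come from independent orbits of $y\mapsto by\bmod1$.

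The pattern of $(y,by,\dots,b^{d-1}y)\bmod1$ can change only at rationals $y$ with denominator below $b^d$. These are more than $b^{-2d}$ apart, so each pattern of positive probability can be forced by fixing $2d+1$ digits. Any ordered pair of such patterns is thus forced by an event of probability $b^{-4d-2}$ on $(2d+1)D$ consecutive digits. The graph of possible transitions is complete, and hence regular.

*All edges are observed.* In both cases, for large $d$, each of at most $d!^2$ edges is forced by an event of probability at least $(c/d)^d$ on $O(d\ln d)$ consecutive symbols. A series analyzed with dimension $d$ has $N>(d-1)!^2$. Disjoint stretches of symbols are independent, so the probability that some edge is missing from the first $(d-1)!^2$ data is at most
$$d!^2\exp\Big[-\frac{c\,(d-1)!^2}{d\ln d}\Big(\frac cd\Big)^d\Big].$$
Since $(d-1)!\ge(d/e)^d/d$, this is summable in $d$.

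By the Borel–Cantelli lemma the OPTN at delay $\tau$ is regular for all large $N$. This delay lies in the scanned range, so $\mathcal Q\le1$. The argument is unaffected if $d$ is shifted by a fixed amount. ∎

### 2. Two lemmas

**Lemma 1.**

*(i) For white noise, $\mathbb EW\le1$.*

*(ii) If $W>0$, then $\ln W\le\max m\ln(N/2\rho)$, where the maximum runs over the admissible scales that have a return edge.*

*(iii) Let $N$ be large, $m$ admissible and $1/N\le\varepsilon\le1/16$. If two non-overlapping windows satisfy $\Delta_m\le\varepsilon mN$, then*
$$\ln W\ge m\ln\frac1{60\varepsilon}-3\ln N .$$

*Proof.* The ranks of white noise form a uniform permutation. Given the ranks in one window, those in a disjoint window take each of $(N-m)!/(N-2m)!$ values with equal probability. There are $2^m\binom{m\rho}m$ vectors of $m$ nonzero integers whose absolute values sum to at most $m\rho$. A return edge thus has probability at most $p$. There are at most $N^2/2$ pairs of windows, which proves (i).

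We have $\rho^m\le\binom{m\rho}m\le(e\rho)^m$. Since $m\le N/2$, we also have $(N/2e)^m\le(N-m)!/(N-2m)!\le N^m$. Hence
$$(2\rho/N)^m\le p(m,\rho)\le(30\rho/N)^m .$$
The left inequality and $2P\le N^2$ give (ii). For (iii), choose a power of two $\rho\in[\varepsilon N,2\varepsilon N)$, keep only that term of $W$, and use $K\le N$. ∎

Markov's inequality and (i) prove Theorem 2(f). By (ii), $W\le(N/2)^{N/2}$, which gives the stated range of $Z$.

Put $\eta_N=\max_{t<N}|r_t/N-u_t|$. For an ergodic series, $\eta_N\to0$ almost surely by the Glivenko–Cantelli theorem.

**Lemma 2.** *A rapidly mixing series satisfies, for all $\ell\ge m$,*
$$\Pr\Big(\sum_{i<m}|u_i-u_{\ell+i}|\le\frac m4\Big)\le Ce^{-cm}.\tag{7}$$
*Almost surely, for large $N$, we have $\eta_N\le N^{-1/6}$ and every return edge has $m\le C\ln N$.*

*Proof.* For large $m$ the sum has mean at least $0.3m$. It is 1-Lipschitz in each of $2m$ variables, so Eq. (3) gives Eq. (7).

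Next let $w=N^{-1/5}$, and let $\psi$ fall linearly from 1 to 0 on $[y,y+w]$ and be constant elsewhere. By Eq. (3), $N^{-1}\sum_t\psi(u_t)$ deviates from its mean by $w$ or more with probability at most $2\exp(-N^{1/5}/C)$. Take a union bound over the $O(1/w)$ relevant values $y\in w\mathbb Z$. The empirical distribution function is then eventually within $O(w)$ of the uniform one, which bounds $\eta_N$.

A return edge now implies the event in Eq. (7) for its two windows, because $\rho/N+2\eta_N\le1/4$. The union bound over at most $N^3$ triples $(s,t,m)$ with $m>C\ln N$ is summable in $N$ when $C$ is large. ∎

### 3. Regular series: parts (a) and (b)

For a periodic series let $\ell$ be the largest multiple of $T$ not exceeding $N/2$, and round it down to an admissible $m$. Then $\Delta_m(0,\ell)=0$. Lemma 1(iii) with $\varepsilon=1/N$ proves (a).

For (b), write $X\lesssim Y$ if $X\le(\ln N)^CY$ for large $N$. By Eq. (2), the points $\theta+t\alpha$ with $t<N$ have mutual distances $\gtrsim N^{-1/k}$.

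*Lower bound on $W$.* We use one fact from tame geometry: every level set of $f$ can be covered by $C\delta^{1-k}$ cubes of side $\delta\le1$, with $C$ independent of the level. Indeed, the level sets form a bounded family of dimension at most $k-1$, definable in the o-minimal structure $\mathbb R_{\rm an}$. By uniform parametrization [21], each is a union of a bounded number of images of unit cubes of dimension at most $k-1$ under maps with bounded derivatives.

Let $n=\lfloor N/\ln N\rfloor$. Dirichlet's theorem gives $1\le\ell_0\le n$ with $\|\ell_0\alpha\|\le2n^{-1/k}$, and Eq. (2) then forces $\ell_0\gtrsim N$. Let $\ell$ be the largest multiple of $\ell_0$ not exceeding $N/2$, and round it down to an admissible $m$. Then
$$m=\frac N2\big(1-O(1/\ln N)\big),\qquad\|\ell\alpha\|\le\delta:=(\ln N)^CN^{-1/k}.$$

By the definition of ranks, $\Delta_m(0,\ell)$ counts the pairs $(i,v)$ with $i<m$, $v<N$ and
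$$\min(\xi_i,\xi_{i+\ell})\le\xi_v<\max(\xi_i,\xi_{i+\ell}).$$
For such a pair, the intermediate value theorem places $\theta+i\alpha$ within $\delta$ of the level set $\{f=\xi_v\}$. This neighborhood is covered by $C\delta^{1-k}$ cubes of side $3\delta$, each containing $\lesssim1$ orbit points. Summing over $v$ gives $\Delta_m(0,\ell)\lesssim N^{2-1/k}$. By Lemma 1(iii),
$$\ln W\ge\frac N2\Big(\frac{\ln N}k-O(\ln\ln N)\Big).\tag{8}$$

*Upper bound on $W$.* There is $c_2>0$ such that, for each translation $z$,
$$|f(x+z)-f(x)|\ge c_2\|z\|$$
for all $x$ in some ball of radius $c_2$. For small $z$ this follows from compactness and the uniform continuity of $\nabla f$, since no directional derivative of $f$ vanishes identically. For the remaining $z$ it follows from compactness, since $\max_x|f(x+z)-f(x)|$ is continuous and positive.

Because orbits are dense, there is $n_0$ such that any $n_0$ consecutive orbit points meet every ball of radius $c_2$. Hence there is $\gamma\le1$ with $\gamma\gtrsim N^{-1/k}$ such that any two non-overlapping windows of length $m\ge2n_0$ satisfy $|\xi_{s+i}-\xi_{t+i}|\ge\gamma$ for at least $m/(2n_0)$ indices $i$.

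Cover the range of $f$ by at most $R/\gamma$ half-open intervals of length $\gamma$, where $R$ is a constant. Put $q=m\gamma/(4n_0R)$, and call a time $v$ *sparse* if fewer than $q$ data lie in $[\xi_v,\xi_v+\gamma)$. Each interval of the cover contains the values of fewer than $q$ sparse times, as one sees by considering the smallest such value. There are thus at most $m/(4n_0)$ sparse times.

The windows are disjoint. So for at least $m/(4n_0)$ of the above indices, the smaller of the two values belongs to a time that is not sparse, and the ranks differ by at least $q$. A return edge therefore needs $\rho\ge\Delta_m/m\ge c\,m\gamma$, and
$$m\ln\frac N\rho\le m\ln\frac Nm+m\ln\frac1{c\gamma}\le\frac N2\Big(\frac{\ln N}k+O(\ln\ln N)\Big).$$
Lengths $m<2n_0$ give only $O(\ln N)$. Lemma 1(ii) and Eq. (8) prove the first claim in (b).

*Measurement errors.* Let $G$ be the distribution function of $f$ under Lebesgue measure. It is continuous, and by equidistribution it is the uniform limit of the empirical distribution functions.

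Errors of amplitude at most $\sigma$ can change only the comparisons between values that lie within $2\sigma$ of each other. Each rank therefore moves by at most $N(g_\sigma+o(1))$, where $g_\sigma=\sup_y[G(y+2\sigma)-G(y-2\sigma)]$. For small $\sigma$ we have $g_\sigma<1/120$. Lemma 1(iii), applied to the windows at $0$ and $\ell$ with $\varepsilon=2g_\sigma+o(1)$, gives $\ln W\ge cN$. Hence $Z=O(\ln N)$. ∎

### 4. Chaotic series: part (c)

For an integer $q$ let $a_t=\lfloor qu_t\rfloor$, and let $h_q$ be the entropy rate of this symbol sequence. Then $\sup_qh_q=h$. Write $a^n=(a_0,\dots,a_{n-1})$. The Shannon–McMillan–Breiman theorem states that almost surely
$$\ln\Pr(a^n)=-nh_q+o(n).\tag{9}$$

*Proof that $Z/N\to0$.* Fix $q\ge32$. Call a word of length $m$ typical if its probability is at least $e^{-m(h+1)}$. By Eq. (9) there is $m_0$ such that, with probability above $1/2$, the word $a^m$ is typical for all $m\ge m_0$. By the ergodic theorem, at least $N/2$ starting times $t<N$ have this property once $N$ is large.

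Take $m=\lfloor\ln N/(2h+2)\rfloor$. There are at most $\sqrt N$ typical words, so one of them occurs more than $m$ times within the series. Two of these occurrences do not overlap, and their ranks differ by at most $N(1/q+2\eta_N)\le2N/q$ at each position. Lemma 1(iii) gives
$$\liminf_{N\to\infty}\frac{\ln W}{\ln N}\ge\frac{\ln(q/120)}{2h+2}-3 .$$
Since $q$ is arbitrary, $Z/N\to0$.

*Proof that $Z\to\infty$.* We use Barron's likelihood-ratio argument [22] to show that a long near-repetition would compress the series below its entropy. Fix $q$ with $h_q>0$, and fix $\gamma\in(0,1)$ with $h_q+\ln(1-\gamma)>0$.

For $0\le s<t<n$ define a probability $\mu_{n,s,t}$ on words of length $n$ as follows. The first $t$ symbols follow the true law. Each later symbol copies the symbol $t-s$ steps earlier with probability $1-\gamma$, and is drawn uniformly otherwise. The measure $\mu_n=n^{-2}\sum_{s<t}\mu_{n,s,t}$ has mass at most 1.

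By Markov's inequality, the event $\mu_n(a^n)\ge n^2\Pr(a^n)$ has probability at most $n^{-2}$. The Borel–Cantelli lemma and Eq. (9) give, almost surely,
$$\ln\mu_n(a^n)\le-nh_q+o(n).\tag{10}$$

Suppose that $Z$ stays bounded along a subsequence, so that $\ln W\ge cN\ln N$ there. By Lemma 1(ii) there are return edges $t\to s$ with $m\ge cN$ and $\rho\le N^{1-2c}$. Since $\eta_N\to0$, these satisfy $\sum_{i<m}|u_{s+i}-u_{t+i}|=o(N)$.

Fix a rational $w>0$. If $a_{s+i}\ne a_{t+i}$, then either $|u_{s+i}-u_{t+i}|>w$, or $u_{s+i}$ lies within $w$ of a multiple of $1/q$. The first case occurs $o(N)$ times. By the ergodic theorem, the second occurs at most $(2qw+o(1))N$ times. As $w$ is arbitrary, the two symbol windows differ in $o(N)$ positions.

Take $n=t+m$. Each agreeing position contributes a factor of at least $1-\gamma$ to $\mu_{n,s,t}(a^n)$, and each other position a factor $\gamma/q$. With Eq. (9) at time $t$,
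$$\ln\mu_n(a^n)\ge-th_q+m\ln(1-\gamma)-o(N).$$
Comparison with Eq. (10) gives $m[h_q+\ln(1-\gamma)]\le o(N)$. This contradicts $m\ge cN$. ∎

### 5. Uniformly chaotic series: part (d)

Lemmas 1(ii) and 2 give $\ln W\le C\ln^2N$.

For the converse put $\kappa=\min\{1/6,1/(4A)\}$ and $m=\lfloor\kappa\ln N\rfloor$. The windows of length $m$ lie in at most $\sqrt N$ sets of diameter $N^{-\kappa}$. One set contains more than $m$ windows, and hence two that do not overlap. By Lemma 2 their ranks differ by at most $3N^{1-\kappa}$ at each position. Lemma 1(iii) gives $\ln W\ge c\ln^2N$.

It remains to prove Eq. (6), that is, $\ln W\sim\ln^2N/(hD)$.

*Ranks and amplitudes.* Choose $\lambda=b^{-j}$ with $\ln^3N\le N\lambda<b\ln^3N$. Whether $\xi_t$ lies in a given $b$-adic interval of length $\lambda$ depends on $j$ digits. These events are independent as $t$ runs through a residue class modulo $jD$, and each class has an expected count of at least $c\ln^2N$.

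By Chernoff's inequality and a union bound, almost surely for large $N$ every such interval contains between $N\lambda/2$ and $2N\lambda$ data. Therefore
$$\frac{|r_s-r_t|}N\le2|\xi_s-\xi_t|+4\lambda,\qquad|\xi_s-\xi_t|\le\frac{2|r_s-r_t|}N+2\lambda .\tag{11}$$

*Lower bound.* Fix $\gamma\in(0,1)$. Let $i=\lfloor\ln N/(hD)\rfloor$, and round $(1-\gamma)\ln N/h$ down to an admissible $m$. A block of $n=m+(i-1)D$ consecutive digits determines a window of length $m$ within $b^{-i}$, and there are $b^n\le N^{2-\gamma}$ possible blocks.

The series supplies $M=\lfloor N/n\rfloor$ disjoint, independent, uniform blocks. They are all distinct with probability at most $\exp[-M(M-1)/(2b^n)]$, which is summable in $N$. So two of them eventually coincide. Equation (11) and Lemma 1(iii), with $\varepsilon=CN^{-1/D}\ln^3N$, give
$$\ln W\ge(1-\gamma-o(1))\,\frac{\ln^2N}{hD}.$$

*Upper bound.* Let $H$ be the integer matrix that advances the state $(\xi_t,\dots,\xi_{t+D-1})$ on $\mathbb T^D$. Since $H^D=bI$, the matrix $H^\ell-I$ is nonsingular for every $\ell\ge1$. The differences $z_t=\xi_{t+\ell}-\xi_t\bmod1$ therefore obey Eq. (5) with independent uniform initial values.

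If $\|z\|\le1/(2b)$, then $\|bz\|=b\|z\|$. Let $m\ge D$ and $\varepsilon\le1/(2b)$, and suppose that $\|z_i\|\le\varepsilon$ for all $i<m$. Then $\|z_j\|\le\varepsilon b^{1-m_j}$ for each $j<D$, where $m_j$ counts the indices $i<m$ congruent to $j$ modulo $D$. It follows that
$$\Pr\Big(\max_{i<m}|\xi_i-\xi_{\ell+i}|\le\varepsilon\Big)\le(2b\varepsilon)^De^{-hm}.$$

Let $n$ be the power of two in $[N,2N)$. For each $m$ with $D\le m\le C\ln n$, take the largest $\varepsilon\le1/(2b)$ for which this bound is at most $n^{-2}\ln^{-3}n$. The union bound over these $m$ and all pairs of starting times below $n$ is $O(\ln^{-2}n)$, which is summable over powers of two. So, almost surely for large $N$, any two distinct windows of such a length at maximum-norm distance $\varepsilon\le1/(2b)$ satisfy
$$D\ln(1/\varepsilon)+hm\le2\ln N+O(\ln\ln N).$$

The inequality of arithmetic and geometric means gives $m\ln(1/\varepsilon)\le(1+o(1))\ln^2N/(hD)$. If instead $\varepsilon>1/(2b)$, then $m\ln(1/\varepsilon)=O(\ln N)$.

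By Lemma 2 and Eq. (11), the windows of a return edge have $m\le C\ln N$ and $\varepsilon\le\rho\ln^4N/N$. Hence
$$m\ln(N/\rho)\le m\ln(1/\varepsilon)+O(\ln N\ln\ln N).$$
Lengths $m<D$ give only $O(\ln N)$. Lemma 1(ii) completes the proof. ∎

### 6. Stochastic series: part (e)

We first combine Eqs. (4) and (7). Let $\varepsilon_0=\min\{1/4,B^{-2/\beta}\}$. For $\varepsilon\le\varepsilon_0$ the probability in Eq. (4) is at most $\varepsilon^{\beta m/2}$. For $\varepsilon_0<\varepsilon\le1/4$ it is at most $Ce^{-cm}$. Hence there is $\beta'>0$ such that it is at most $C\varepsilon^{\beta'm}$ for all $\varepsilon\le1/4$.

Put $x=\rho/N\in[1/N,1/8]$. By Lemma 2, a return edge eventually implies the event in Eq. (4) for its two windows, with
$$\varepsilon=x+2N^{-1/6}\le\min\{1/4,\,3x^{1/6}\}\le x^{1/12}.$$
The last step bounds the minimum by the geometric mean.

At a scale with $m\ln(1/x)\ge60\ln N/\beta'$, this event has probability at most $CN^{-5}$ for each pair of windows. The union bound over $N^2$ pairs and $K\le N$ scales is summable in $N$. Almost surely, such scales eventually have no return edge. By Lemma 1(ii), $\ln(e+W)\le C\ln N$, and so $Z\ge cN$. ∎

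## Appendix C: Pseudocode

1. Compute the ranks $r_t$ and set all counters to zero.
2. For each lag $\ell=1,\dots,N-1$, compute the partial sums of $|r_{t+\ell}-r_t|$.
3. For each admissible $m\le\ell$ and each $s\le N-\ell-m$, read off $\Delta_m(s,s+\ell)$. Increment the counter of $(m,\rho)$ for the smallest admissible $\rho\ge\Delta_m/m$, if there is one.
4. Accumulate the counters over increasing $\rho$ to obtain $P(m,\rho)$.
5. Evaluate Eq. (1) in logarithmic form.

This takes $O(N^2\ln^2N)$ operations and $O(N)$ memory.
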